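\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\theoremstyle{definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{E_n}
\newcommand{\Lk}{\Lambda_k}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{mainthm}{Theorem}

\title{Transchromatic characters and centralizers in spaces with finitely generated cohomology}
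\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The Morava $E$-theory of a finite group is governed by the centralizers of its abelian $p$-subgroups. Ravenel \cite{ravenel} showed that $K(n)^*(BG)$ is finite. Hopkins, Kuhn, and Ravenel \cite{hkr} computed $\E^*(BG)$ rationally in terms of commuting tuples. Stapleton \cite{tgcm} refined their character map so that it lands in the height $t$ cohomology of the centralizers of these tuples. In \cite{subgroups} he used the refinement to match centralizers in symmetric groups with schemes of subgroups of a $p$-divisible group.

Character theory has since been extended to $\pi$-finite spaces by Lurie \cite{lurie}, to fusion systems by Reeh, Schlank, and Stapleton \cite{rss}, and to compact orbispaces and many infinite groups by L\"uck, Patchkoria, and Schwede \cite{lps}. In each case the space comes with a description in terms of finite groups, and the proof uses that description. One would like to know which property of the space itself is responsible for the theorem.

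We show that the responsible property is the conclusion of the Evens--Venkov theorem. Character theory holds, between any two heights, for every space whose integral cohomology ring is finitely generated and rationally finite dimensional. No group, group action, or cell structure is assumed. Among spaces with finitely generated mod $p$ cohomology, the $p$-adic form of this condition is also necessary.

The statement requires a little notation. Fix a prime $p$ and integers $0\le t<n$, and put $\Lk=(\Z/p^k)^{n-t}$. Let $C_t$ be the $L_{K(t)}\E^0$-algebra of \cite{tgcm}, over which the $p$-divisible group of $\E$ becomes the sum of a formal group of height $t$ and $(\Q_p/\Z_p)^{n-t}$. Write
\[
C_t^*(-)=C_t\otimes_{L_{K(t)}\E^0}L_{K(t)}\E^*(-).
\]
Mapping spaces into a space $X$ are always formed after pro-$p$ completion of $X$. For a homotopy class $\al\in[B\Lk,X]$, let
\[
X_\al=\Map(B\Lk,X)_\al
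\]
be its component. When $X=BG$ for a finite $p$-group $G$, the class $\al$ is a conjugacy class of commuting tuples and $X_\al$ is the classifying space of its centralizer. For any $X$, the evaluation maps $B\Lk\times X_\al\to X$ induce a character map
\[
\Phi^t_k:C_t\otimes_{\E^0}\E^*(X)\longrightarrow C_t^*(\Map(B\Lk,X)).
\]

\begin{mainthm}
Let $X$ be a space such that $H^*(X;\Z_p)$ is a finitely generated $\Z_p$-algebra and $\Q\otimes H^*(X;\Z_p)$ is finite dimensional over $\Q_p$. Then $\E^*(X)$ is a finitely generated $\E^*$-module. For all large $k$ the set $[B\Lk,X]$ is finite and independent of $k$, and the character map is an isomorphism
\[
C_t\otimes_{\E^0}\E^*(X)\cong\prod_{\al\in[B\Lk,X]}C_t^*(X_\al).
\]
\end{mainthm}

In particular $K(n)^*(X)$ is finite dimensional. Taking $t=0$ computes its Euler characteristic from the rational Euler characteristics of the centralizers:
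\[
\chi_{K(n)}(X)=\sum_{\al\in[B(\Z/p^k)^n,X]}\chi(X_\al).
\]
This extends Theorem B of \cite{hkr}, and it is the counterpart for general spaces of Theorem A of \cite{lps}. The theorem has a converse.

\begin{mainthm}
Let $X$ be a space with $H^*(X;\F)$ finitely generated as a ring. If $\Phi^t_k$ is an isomorphism for a single choice of $n>t\ge0$ and $k\ge1$, then $X$ satisfies the hypotheses of the previous theorem.
\end{mainthm}

We also prove the character isomorphism for fibrations with $p$-finite fibers over these spaces (Theorem \ref{fibrations}). That statement contains both the first theorem and Lurie's theorem for $p$-finite spaces.

The arguments of \cite{ravenel}, \cite{hkr}, and \cite{tgcm} begin with a faithful complex representation, which is not available here. We use Lannes' theory of maps out of $B\Z/p$ in its place. It gives a notion of finite $p$-subgroup of $X$, and our hypothesis turns out to say exactly that these subgroups have bounded order. We approximate $X$ by centralizers of elementary abelian subgroups, divide each centralizer by a central subgroup, and induct on the bound.

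This pattern of induction was used for $p$-compact groups by Dwyer and Wilkerson \cite{dwcenter}. The approximation by centralizers is due to Jackowski and McClure \cite{jm}, Dwyer and Wilkerson \cite{dwdecomp}, Oliver \cite{oliver}, and Henn \cite{henn}. Two further points are needed for our purposes. Finite generation has to survive the passage to a central quotient (Proposition \ref{quotient}). The error in the approximation has to be controlled on all of the mapping spaces $\Map(BQ,X)$ at once (Proposition \ref{induction}).

\section{Subgroups of Noetherian Spaces}
We develop kernels, central quotients, and centralizers for spaces with finitely generated mod $p$ cohomology. Morava $E$-theory does not appear in this section.

\subsection{Recollections}
Cohomology has coefficients in $\F$ unless others are shown. The letters $P$ and $Q$ denote finite $p$-groups, and $V$ denotes an elementary abelian $p$-group. Limits and colimits are homotopy limits and colimits.

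A space is \emph{$p$-finite} if it has finitely many components and finitely many non-zero homotopy groups, each a finite $p$-group. A \emph{pro-$p$ space} is a pro-object $Y=\{Y_i\}$ in the $\infty$-category of $p$-finite spaces. We set
\[
H^*Y=\colim_iH^*Y_i,\qquad \Map(BP,Y)=\{\Map(BP,Y_i)\},\qquad [BP,Y]=\lim_i\,[BP,Y_i].
\]
Every space has a pro-$p$ completion with the same cohomology \cite{morel}. We write $Y_f$ for the component of $f$ in $\Map(BP,Y)$, and call $f$ \emph{null} if it is homotopic to a constant map. We say that $Y$ has \emph{finite type} if $H^*Y$ is finite in each degree, and is \emph{Noetherian} if $H^*Y$ is a finitely generated algebra.

Let $T_V$ be Lannes' functor \cite{lannes} and let $T=T_{\Z/p}$. We use the following results.
\begin{enumerate}
\item[(L1)] For every pro-$p$ space, $H^*\Map(BV,Y)\cong T_VH^*Y$. In particular $[BV,Y]$ is the set of maps of unstable algebras $H^*Y\to H^*BV$ \cite{morel}.
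\item[(L2)] The functor $T$ is exact and commutes with tensor products. The natural split injection $N\to TN$ is an isomorphism if and only if the unstable module $N$ is locally finite over the Steenrod algebra (\cite{schwartz}, Chapters 3 and 6).
\item[(L3)] If $K$ is a finitely generated unstable algebra, then $T_VK$ is a finite $K$-module (\cite{henn}, Section 1).
\item[(L4)] If $K$ is a finitely generated unstable algebra, then an element killed by every map $K\to H^*BV$ is nilpotent. The Krull dimension of $K$ is the largest rank of a $V$ admitting a finite map $K\to H^*BV$ \cite{rector,bz}.
\end{enumerate}

\subsection{Kernels}
Let $Y$ be a Noetherian pro-$p$ space. A map $f:BP\to Y$ is \emph{monic} if it is not null on any subgroup of order $p$. Define
\[
\ord(Y)=\sup\{|P| : \text{there is a monic map }BP\to Y\}.
\]
We call $Y$ \emph{bounded} if $\ord(Y)$ is finite. The next two lemmas follow the arguments of Dwyer and Wilkerson in \cite{dwnull} and \cite{dwfixed}.

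\begin{lemma}\label{monic}
A map $f:BP\to Y$ is monic if and only if $H^*BP$ is a finite $H^*Y$-module. Consequently, if $Y'\to Y$ makes $H^*Y'$ a finite $H^*Y$-module, then $\ord(Y')\le\ord(Y)$.
\end{lemma}
\begin{proof}
If $H^*BP$ is finite over $H^*Y$, then so is the cohomology of every subgroup of $P$. Hence $f$ is monic.

Suppose that $f$ is monic, and let $K$ be the quotient of $H^*BP$ by the ideal generated by $f^*H^{>0}Y$. By (L1), a map $K\to H^*BV$ comes from a homomorphism $\rho:V\to P$ with $f\circ B\rho$ null. Such a $\rho$ is trivial. By (L4) the elements of positive degree in $K$ are nilpotent, so $K$ is finite.
\end{proof}

\begin{lemma}\label{kernel}
\begin{enumerate}
\item If $N$ is normal in $P$, then $\Map(B(P/N),Y)\to\Map(BP,Y)$ is an equivalence onto the summand of maps that are null on $BN$.
\item For $f:BP\to Y$, the set
\[
\ker f=\{g\in P: f\text{ is null on }B\langle g\rangle\}
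\]
is a normal subgroup, and $f$ factors through a monic map $B(P/\ker f)\to Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $Y$ is connected. Let $I$ be the augmentation ideal of $H^*Y$ and let $Y_0$ be the null component of $\Map(B\Z/p,Y)$. By (L1) and (L2), the indecomposables of $H^*Y_0$ are
\[
TI/(TI)^2=T(I/I^2)=I/I^2,
\]
since $I/I^2$ is finite. Thus the split injection $H^*Y\to H^*Y_0$ is onto, and $Y\simeq Y_0$.

Whenever the constant maps identify $Y$ with the null component of $\Map(BN,Y)$, we obtain (1) by taking homotopy fixed points for $P/N$. This proves (1) for $|N|=p$. Applying that case repeatedly to central subgroups of order $p$ identifies $Y$ with the null component of $\Map(BN,Y)$ for every $N$. So (1) holds in general.

For (2), note that if $f$ factors through a monic map $B(P/N)\to Y$, then $N=\ker f$ by (1). We construct such a factorization by induction on $|P|$. Suppose that $f$ is null on a subgroup $U$ of order $p$. By (1) and induction it suffices to find a central subgroup of order $p$ on which $f$ is null. If $U\ne P$, choose a maximal subgroup $P_1\supseteq U$. By induction the kernel of $f|_{BP_1}$ is a non-trivial subgroup. It is invariant under conjugation by $P$, so it meets the center of $P$.
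\end{proof}

\subsection{Central quotients}
Let $g:BV\to Y$ be monic and let $Z\subseteq V$ have order $p$. The group $BZ$ acts on $BV$ by translation, and therefore acts on $Y_g$. Forming homotopy orbits levelwise gives a connected pro-$p$ space $W=(Y_g)_{hBZ}$ and a fiber sequence
\[
BZ\longrightarrow Y_g\longrightarrow W\longrightarrow K(Z,2).
\]
The first map is not null, because its composite with the evaluation $Y_g\to Y$ is the restriction of $g$. By (L3) and Lemma \ref{monic}, $Y_g$ is Noetherian and $\ord(Y_g)\le\ord(Y)$.

\begin{prop}\label{quotient}
The pro-$p$ space $W$ is Noetherian, and $p\cdot\ord(W)\le\ord(Y)$.
\end{prop}
\begin{proof}
Put $K=H^*Y_g$, $A=H^*W$, and $B=K(Z,2)$. Let $e$ generate $H^1BZ$ and let $x=\beta e$. The monomials $e^\epsilon x^i$ with $\epsilon\in\{0,1\}$ form a basis of $H^*BZ$.

\emph{Step 1.} By Lemma \ref{monic} the image $J$ of $K\to H^*BZ$ contains some $x^m$ with $m>0$. As in \cite{bh}, the action of $BZ$ on $Y_g$ shows that the coproduct sends $J$ into $H^*BZ\otimes J$. Let $p^l$ be the largest power of $p$ dividing $m$. Since $\binom{m}{p^l}$ is prime to $p$, we have $x^{p^l}\in J$. Choose $y\in K$ restricting to $x^{p^l}$.

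Consider the unstable algebra $\bar K=K/A^{>0}K$. A map from $\bar K$ to the cohomology of an elementary abelian group $U$ comes from a map $BU\to Y_g$ that is null in $W$. Such a map lifts to the fiber $BZ$. By (L4), the kernel of $\bar K\to H^*BZ$ consists of nilpotent elements. It follows that $\bar K/(y)$ is finite. Since $K$ is Noetherian, finitely many elements of $A$ generate the ideal $A^{>0}K$. Therefore $K/(y)$ is a finite module over a finitely generated subalgebra of $A$.

\emph{Step 2.} For a local system $L$ of $H\F$-modules on $B$, let
\[
H^*(W;L)=\colim_iH^*(W_i;L).
\]
The \emph{rank} of $L$ is the total dimension of the cohomology of a fiber. Since $B$ is simply connected, a local system of finite rank is a finite iterated extension of shifts of the constant system. Call such a system \emph{tame} if $H^*(W;L)$ is a finite module over some finitely generated subalgebra of $A$. Shifts of tame systems, and cofibers of maps between them, are tame. We must show that the constant system is tame.

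We claim that systems of rank two can be cancelled: if $L$ has finite rank, $L'$ has rank two, and $L\otimes L'$ is tame, then $L$ is tame. Indeed, $L'$ is a shift of the cofiber of a class $a\in H^{>0}B$. So $H^*(W;L)/a$ embeds, up to a shift, in $H^*(W;L\otimes L')$. It is then finite over a finitely generated subalgebra of $A$, which we may take to contain the image of $a$. As $H^*(W;L)$ is bounded below, it is finite over the same subalgebra.

\emph{Step 3.} Let $\cC$ be the local system of cochains on the fibers of $*\to B$. It is a commutative algebra, its fibers have cohomology $H^*BZ$, and $H^*(W;\cC)=K$.

Let $z$ be one of the classes $e$ or $x^{p^j}$. It is obtained from $e$ by Steenrod operations, so it lies in the image of the cohomology suspension. Equivalently, $z$ extends to a section of the cofiber of the unit $\F\to\cC$. Pulling back along this section gives a system $L(z)$ of rank two and a map $L(z)\to\cC$. On the cohomology of a fiber, this map is the inclusion of the span of $1$ and $z$.

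Put $N_j=\Sym^{p-1}L(x^{p^j})$ and
\[
N=L(e)\otimes N_0\otimes\cdots\otimes N_{l-1}.
\]
Multiplication gives a map $N\to\cC$, which on a fiber is the inclusion of the span of the $e^\epsilon x^i$ with $i<p^l$. The class $y$ is a section of $\cC$ over some $W_i$. Over that space the map $\bigoplus_{s\ge0}N\cdot y^s\to\cC$ is an equivalence, as one sees on a fiber. Hence $H^*(W;N)\cong K/(y)$ as an $A$-module, and $N$ is tame by Step 1.

For $z=x^{p^j}$, the composite $L(z)\to\Sigma^{-|z|}\F\to\Sigma^{-|z|}L(z)$ sends $z$ to $1$. Since $(p-1)!$ is invertible, $N_j$ is a summand of $L(z)^{\otimes(p-1)}$. Applying the composite to one tensor factor gives a map $N_j\to\Sigma^{-|z|}N_j$. On the basis $1,z,\ldots,z^{p-1}$ of a fiber it is a unit multiple of $d/dz$, so its cofiber $N_j'$ has rank two. The system
\[
L(e)\otimes N_0'\otimes\cdots\otimes N_{l-1}'
\]
is obtained from $N$ by shifts and cofibers, so it is tame. Cancelling its factors one at a time shows that the constant system is tame. Thus $W$ is Noetherian.

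\emph{Step 4.} Pull back $Y_g\to W$ along a monic map $B\bar P\to W$. The result is a map $BP\to Y_g$, where $P$ is a central extension of $\bar P$ by $Z$. It is not null on $Z$, and every other subgroup of order $p$ injects into $\bar P$. So it is monic, and $p|\bar P|\le\ord(Y_g)\le\ord(Y)$.
\end{proof}

A map $X\to Y$ of pro-$p$ spaces is a \emph{finite fibration} if it is pulled back from a map $B'\to B$ of $p$-finite spaces. It is \emph{$1$-truncated} if its fibers are disjoint unions of spaces $BP$. Both classes are closed under pullback. They are closed under composition because any map from a pro-$p$ space to a $p$-finite space factors through a finite stage. The map $Y_g\to W$ is a $1$-truncated finite fibration. By the Serre spectral sequence, a finite fibration over a base of finite type has total space of finite type.

\begin{cor}\label{finitetype}
If $Y$ is Noetherian, then $\Map(BP,Y)$ has finite type. In particular $[BP,Y]$ is finite.
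\end{cor}
\begin{proof}
We induct on $|P|$, for all $Y$ simultaneously. Let $Z\subseteq P$ be central of order $p$. By (L3) there are finitely many possible restrictions $g:BZ\to Y$. If $g$ is null, we apply Lemma \ref{kernel}. Otherwise form $W=(Y_g)_{hBZ}$. Since $BP\to B(P/Z)$ is a principal $BZ$-bundle, the maps restricting to $g$ make up a fiber of
\[
\Map(B(P/Z),W)\longrightarrow\Map(B(P/Z),K(Z,2)).
\]
The source has finite type by Proposition \ref{quotient} and induction, and the fiber maps to it by a finite fibration.
\end{proof}

\subsection{Centralizers}
In this subsection $Y$ is connected and Noetherian. Fix $d\ge1$ at least as large as the Krull dimension of $H^*Y$. Let $\cE$ be the finite category of the groups $(\Z/p)^i$, $1\le i\le d$, and injective homomorphisms. For $V\in\cE$, let $Y(V)$ be the union of the monic components of $\Map(BV,Y)$. Evaluation at the base point makes $Y(-)$ a functor from $\cE^{op}$ to pro-$p$ spaces over $Y$.

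Colimits over $\cE^{op}$ behave $p$-locally like finite colimits. This is Oliver's observation \cite{oliver}.

\begin{lemma}\label{steinberg}
Let $\Psi$ be a functor from $\cE^{op}$ to a cocomplete $p$-local stable $\infty$-category. Then $\colim\Psi$ has a filtration of length $d$ whose $i$th quotient is a retract of $\Sigma^{i-1}\Psi((\Z/p)^i)$.
\end{lemma}
\begin{proof}
Filter $\cE$ by rank. Let $V=(\Z/p)^i$ and let $S_V$ be the unreduced suspension of the poset of proper non-zero subgroups of $V$. The $i$th quotient is
\[
(S_V\otimes\Psi(V))_{hGL(V)}.
\]
The reduced $p$-local homology of $S_V$ is the Steinberg module in degree $i-1$, which is a summand of $\Z_{(p)}[GL(V)]$. By the Hurewicz theorem, $\Sigma^\infty S_V$ is $p$-locally a retract of $\Sigma^{i-1}\Sigma^\infty_+GL(V)$ as a spectrum with $GL(V)$-action.
\end{proof}

For $f:BQ\to Y$, let $Y_f(V)$ be the part of $\Map(BQ,Y(V))$ that lies over $Y_f$. It is the disjoint union of the $Y_h$, where $h:B(Q\times V)\to Y$ restricts to $f$ on $Q$ and is monic on $V$. The union is finite by Corollary \ref{finitetype}.

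\begin{lemma}\label{contraction}
\begin{enumerate}
\item If $f$ is null, then the constant maps give equivalences $Y\simeq Y_f$ and $Y(V)\simeq Y_f(V)$.
\item Suppose that $f$ is not null. Let $\Psi$ be a functor from pro-$p$ spaces over $Y_f$ to a cocomplete $\infty$-category that preserves finite coproducts. Then
\[
\colim_{V\in\cE^{op}}\Psi(Y_f(V))\longrightarrow\Psi(Y_f)
\]
is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{kernel}. In part (2), the same lemma lets us replace $Q$ by $Q/\ker f$. So we assume that $f$ is monic and $Q\ne1$.

Let $\cA$ be the category of pairs $(V,h)$ as above. Its morphisms are the injections of groups that are compatible with the homotopy classes $h$. The colimit in question is the colimit of $\Psi(Y_h)$ over $\cA^{op}$. Choose a central subgroup $Z\subseteq Q$ of order $p$. Let $\mu:Q\times Z\to Q$ be the multiplication and put $h_0=f\circ B\mu$. Then $(Z,h_0)$ is an object of $\cA$, and $Y_{h_0}\to Y_f$ is an equivalence by Lemma \ref{kernel}.

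Let $\cA'$ be the category of objects of $\cA$ under $(Z,h_0)$. We construct a left adjoint to the forgetful functor $\cA'\to\cA$. Given $(V,h)$, put
\[
\tilde h=h\circ B(\mu\times1):B(Q\times Z\times V)\to Y,\qquad
V^+=\frac{Z\times V}{(Z\times V)\cap\ker\tilde h}.
\]
The map $\tilde h$ descends to a map $h^+:B(Q\times V^+)\to Y$ that is monic on $V^+$. In particular $V^+$ has rank at most $d$. Both $(Z,h_0)$ and $(V,h)$ map to $(V^+,h^+)$.

Suppose that we are given morphisms $a:(Z,h_0)\to(V',h')$ and $b:(V,h)\to(V',h')$. Let $h''$ be the pullback of $h'$ to $Q\times Z\times V$ along $1\times(a+b)$. Its restriction to $Q\times Z$ is $h_0$, so its kernel contains the kernel of $\mu\times1$. Its restriction to $Q\times V$ is $h$. Lemma \ref{kernel} now gives $h''=\tilde h$. Since $h'$ is monic on $V'$, the map $a+b$ induces a morphism $(V^+,h^+)\to(V',h')$. It is the only one extending $a$ and $b$, because $Z$ and $V$ generate $V^+$. This establishes the adjunction.

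The unit induces the composite $Y_{h^+}\to Y_{\tilde h}\to Y_h$, and both maps are equivalences by Lemma \ref{kernel}. Thus our diagram on $\cA^{op}$ is pulled back from $(\cA')^{op}$ along a right adjoint. Right adjoints are cofinal, and $(Z,h_0)$ is terminal in $(\cA')^{op}$. So the colimit is $\Psi(Y_{h_0})\simeq\Psi(Y_f)$.
\end{proof}

The following is a form of a theorem of Henn \cite{henn}. We include its deduction from the lemmas above.

\begin{prop}\label{finiteerror}
The kernel and cokernel of $H^*Y\to\lim_{\cE}H^*Y(V)$ are finite, and so is $\bigoplus_{s>0}\lim^s_{\cE}H^*Y(V)$.
\end{prop}
\begin{proof}
Put $K=H^*Y$. The groups in question are the cohomology groups of the augmented complex
\[
K\longrightarrow\prod_{V_0}H^*Y(V_0)\longrightarrow\prod_{V_0\to V_1}H^*Y(V_1)\longrightarrow\cdots.
\]
By Lemma \ref{steinberg} only finitely many of them are non-zero. Let $N$ be one of them. By (L3) it is a finite $K$-module with a compatible unstable action of the Steenrod algebra.

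Apply $T$ to the complex. By (L1) the result splits as a sum over $f\in[B\Z/p,Y]$. By Lemma \ref{contraction}, the summand of the null map is the original complex and the other summands are acyclic. Hence $N\cong TN$, and $N$ is locally finite by (L2).

Let $u\in N$, let $a\in K$ have degree $2m>0$, and let $q$ be a power of $p$ larger than $|u|$. The Cartan formula and instability give
\[
\mathcal P^{mq}(a^qu)=a^{pq}u,
\]
where $\mathcal P^i$ means $\mathrm{Sq}^{2i}$ if $p=2$. So the Steenrod submodule generated by $a^qu$ contains $a^{p^iq}u$ for all $i$. By local finiteness a power of $a$ kills $u$. Since $K$ is finitely generated and $N$ is a finite $K$-module, $N$ is finite.
\end{proof}

\section{The Character Isomorphism}
We define the character map on a stable category that records all of the mapping spaces $\Map(BQ,X)$. The results of the previous section then reduce the theorem to the known case of finite groups.

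\subsection{Recollections}
Let $\Sph$ be the $p$-complete sphere. For a pro-$p$ space $X=\{X_i\}$ put
\[
\Sph[X]=\lim_i\ \Sph\otimes\Sigma^\infty_+X_i.
\]
The homotopy groups of the terms are compact, so there are no higher limits and $\Sph[X]$ is connective and $p$-complete. Limits of this kind therefore commute with colimits over spaces with finite skeleta, such as $p$-finite spaces, and with tensoring by connective spectra of finite type.

This has two consequences. First, the mod $p$ homology of $\Sph[X]$ is the dual of $H^*X$. Second, suppose that $Y\to B\leftarrow B'$ are maps with $B$ and $B'$ $p$-finite, and write $Y_b$ and $F_b$ for their fibers over $b\in B$. Then there is a natural equivalence
\begin{equation}\label{basechange}
\colim_{b\in B}\ \Sph[Y_b]\otimes_{\Sph}\Sph[F_b]\simeq\Sph[Y\times_BB'].
\end{equation}

For $\Sph$-modules $R$ and $M$, let $R^*(M)$ be the graded group of $\Sph$-module maps from $M$ to $R$, and put $R^*(X)=R^*(\Sph[X])$. If $X$ is the completion of a space with degreewise finite cohomology, then $\Sph[X]$ is the $p$-completed suspension spectrum of that space. So $R^*(X)$ has its usual meaning when $R$ is $p$-complete. When $R$ is rational, it is computed from $\Q\otimes H^*(X;\Z_p)$.

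Let $\cD$ be the stable $\infty$-category of contravariant functors from the $\infty$-category of spaces $BQ$ to $\Sph$-modules. We write $M(Q)$ for the value of $M$ on $BQ$. A pro-$p$ space $X$ determines an object
\[
M_X(Q)=\Sph[\Map(BQ,X)].
\]

The ring $C_t$ is flat over $\E^0$ and faithfully flat over $L_{K(t)}\E^0$, and it receives compatible ring maps $\E^0(B\Lk)\to C_t$ \cite{tgcm}. For $M\in\cD$, functoriality for the space of maps $*\to B\Lk$ gives a map $\Sph[B\Lk]\otimes_{\Sph}M(\Lk)\to M(1)$. When $M=M_X$ this is evaluation. Since $\E^0(B\Lk)$ is finite and free over $\E^0$, we obtain
\[
\E^*(M(1))\longrightarrow\E^0(B\Lk)\otimes_{\E^0}\E^*(M(\Lk))\longrightarrow C_t^*(M(\Lk)).
\]
Extending scalars gives the character map
\[
\Phi^t_k:C_t\otimes_{\E^0}\E^*(M(1))\longrightarrow C_t^*(M(\Lk)).
\]
It is a map of cohomology theories on $\cD$. The surjections $\Lambda_{k+1}\to\Lk$ arrange the targets into a tower, and the $\Phi^t_k$ define a map $\Phi^t$ from a constant tower to this one.

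\begin{thm}\label{known} (\cite{hkr}, \cite{tgcm}; \cite{lurie}, Section 4)
If $F$ is a $p$-finite space, then $\E^*(F)$ is a finite $\E^*$-module and $\Phi^t$ is a pro-isomorphism for $M=M_F$.
\end{thm}

For $F=BP$ this is due to Hopkins, Kuhn, and Ravenel when $t=0$, and to Stapleton in general. Lurie states his theorem using the iterated free loop space $\Map(B\Z^{n-t},F)$. That space is $p$-finite and is the colimit of the uniformly truncated spaces $\Map(B\Lk,F)$, so it is isomorphic to them as an ind-object. Only the case $F=BP$ is needed for the two theorems of the introduction.

\subsection{Examples}
We begin by relating boundedness to the hypothesis of the introduction.

\begin{lemma}\label{circle}
Let $X$ be Noetherian and unbounded. Then there are monic maps $\gamma_j:B\Z/p^j\to X$ for $j\ge1$ such that $\gamma_{j+1}$ restricts to $\gamma_j$.
\end{lemma}
\begin{proof}
Let $d$ be the Krull dimension of $H^*X$, and let $BP\to X$ be monic. Elementary abelian subgroups of $P$ have rank at most $d$. If $P$ has exponent $p^e$, then a maximal normal abelian subgroup $A$ has order at most $p^{ed}$, and $P/A$ embeds in the automorphism group of $A$. So $|P|$ is bounded in terms of $d$ and $e$.

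It follows that there are monic maps $B\Z/p^j\to X$ for every $j$. By Corollary \ref{finitetype}, their homotopy classes form an inverse system of non-empty finite sets. Its limit is non-empty.
\end{proof}

\begin{lemma}\label{integral}
Suppose that $H^*(X;\Z_p)$ is a finitely generated $\Z_p$-algebra and is rationally finite dimensional. Then $X$ is Noetherian and bounded.
\end{lemma}
\begin{proof}
Put $R=H^*(X;\Z_p)$. The Bockstein sequence shows that $H^*X$ is a finite $R$-module, so $X$ is Noetherian. The torsion ideal of $R$ is finitely generated and contains all classes of large degree. Hence some $p^e$ kills every finite $R$-module in large degrees.

If $B\Z/p^j\to X$ is monic, then $H^*(B\Z/p^j;\Z_p)$ is a finite $R$-module by Lemma \ref{monic} and Nakayama's lemma. Thus $j\le e$, and $X$ is bounded by Lemma \ref{circle}.
\end{proof}

\begin{example}
Let $P$ act on a space $F$ with $H^*F$ finite, and let $X=EP\times_PF$. We do not assume that $F$ is finite dimensional. Since $H^*X$ is finite over $H^*BP$, the space $X$ is Noetherian with $\ord(X)\le|P|$. Writing $\hat F$ for the pro-$p$ completion,
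\[
\Map(B\Lk,X)\simeq\coprod_{[\rho:\Lk\to P]}\big(\hat F^{h\Lk}\big)_{hC_P(\rho)},
\]
where $\Lk$ acts through $\rho$. So the character isomorphism used in \cite{subgroups} holds for arbitrary actions of $p$-groups on such spaces, once fixed points are replaced by homotopy fixed points.
\end{example}

\begin{example}
Let $G$ be a pro-$p$ group with finitely generated continuous cohomology, and let $X=\{B(G/N)\}$. Then $[BP,X]$ is the set of conjugacy classes of homomorphisms $P\to G$, and $X_\al=BC_G(\al)$. If $X$ were unbounded, Lemma \ref{circle} would produce a copy of $\Z/p^\infty$ in $G$. This is impossible because $G$ is residually finite.
\end{example}

\begin{example}
Classifying spaces of saturated fusion systems and of $p$-compact groups have finitely generated $p$-adic cohomology \cite{acfjs}. So Lemma \ref{integral} applies to every saturated fusion system. It also applies to the total space of any fibration over the classifying space of a connected $p$-compact group, provided that the fiber has finite mod $p$ cohomology and the $p$-adic cohomology of the total space is rationally finite dimensional.
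\end{example}

\begin{example}
Finite generation mod $p$ is not enough, even for spaces that are rationally finite. Let $p$ be odd and let $X$ be the mapping torus of the self-map $\psi$ of $\mathbb CP^\infty$ of degree $1+p$. Then $H^*X$ is generated by two classes, and $X$ has the rational cohomology of a circle. The group $K_0(\mathbb CP^\infty;\F)$ consists of the continuous functions $\Z_p\to\F$, and $\psi$ acts through multiplication by $1+p$ on $\Z_p$. The characteristic functions of the subgroups $p^j\Z_p$ are all invariant. By the Wang sequence, $K(1)_*(X)$ is infinite dimensional.
\end{example}

\subsection{The isomorphism}
Let $\cT\subseteq\cD$ be the thick subcategory generated by the $M_F$ with $F$ $p$-finite. Let $\cT_1\subseteq\cT$ be the thick subcategory generated by the $M_{BP}$. Passing to a central quotient introduces a fibration, so the induction has to treat all finite fibrations over a given base together.

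\begin{prop}\label{induction}
Let $Y$ be Noetherian and bounded, and let $X\to Y$ be a finite fibration. Then $M_X\in\cT$. If the fibration is $1$-truncated, then $M_X\in\cT_1$.
\end{prop}
\begin{proof}
We induct on $\ord(Y)$. We may assume that $Y$ is connected and that $X=Y\times_BB'$ with $B$ connected. Let $F_b$ denote the fibers of $B'\to B$, and put $X(V)=X\times_YY(V)$.

Let $Y_g$ be a component of $Y(V)$, and form $W$ as in Proposition \ref{quotient}. Then $W$ is Noetherian, $\ord(W)<\ord(Y)$, and the composite
\[
X\times_YY_g\longrightarrow Y_g\longrightarrow W
\]
is a finite fibration. By induction each $M_{X(V)}$ lies in $\cT$. (If $\ord(Y)=1$, then the $X(V)$ are empty.) By Lemma \ref{steinberg}, so does their colimit over $\cE^{op}$. It remains to treat the cofiber $R$ of
\[
\colim_{V\in\cE^{op}}M_{X(V)}\longrightarrow M_X.
\]

The spectrum $R(Q)$ splits as a finite sum over $f\in[BQ,Y]$. If $f$ is not null, its summand vanishes by Lemma \ref{contraction}(2), applied to
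\[
\Psi=\Sph[\Map(BQ,X)\times_{\Map(BQ,Y)}-].
\]
By Lemma \ref{contraction}(1), the parts of $\Map(BQ,X)$ and $\Map(BQ,X(V))$ over the null map are $Y\times_BB'_Q$ and $Y(V)\times_BB'_Q$, where
\[
B'_Q=B\times_{\Map(BQ,B)}\Map(BQ,B').
\]
The inclusions of these parts are natural in $Q$ and $V$, and the fibers of $B'_Q\to B$ are the spaces $\Map(BQ,F_b)$. So (\ref{basechange}) gives an equivalence in $\cD$
\[
R\simeq\colim_{b\in B}\ N_b\otimes_{\Sph}M_{F_b},
\]
where $N_b$ is the cofiber of $\colim_V\Sph[Y(V)_b]\to\Sph[Y_b]$. Choose a base point of $B$, with fiber $F$, and regard $N$ as a module over $\Sph[\Omega B]$. Then
\[
R\simeq N\otimes_{\Sph[\Omega B]}M_F.
\]
It therefore suffices to show that $N$ is built from finitely many shifts of $\Sph[\Omega B]$.

By Lemma \ref{steinberg}, $N$ is connective and $p$-complete. Its homotopy orbit spectrum $N_{h\Omega B}$ is the cofiber of $\colim_V\Sph[Y(V)]\to\Sph[Y]$. By Proposition \ref{finiteerror} and the Bousfield--Kan spectral sequence, this cofiber has finite total mod $p$ homology.

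We induct on the dimension of that homology. Suppose that $N\ne0$, and let $\pi_jN$ be its lowest non-zero homotopy group. Completeness gives $\pi_jN/p\ne0$. Since $\pi_1B$ is a finite $p$-group, the augmentation ideal of $\F[\pi_1B]$ is nilpotent, and so
\[
H_j(N_{h\Omega B};\F)=(\pi_jN/p)_{\pi_1B}\ne0.
\]
Choose a map $\Sigma^j\Sph[\Omega B]\to N$ representing a non-zero element. Its cofiber is again connective and $p$-complete, and the homology of its homotopy orbits has smaller dimension. After finitely many steps we reach the zero module.

Thus $R$ lies in the thick subcategory generated by $M_F$, and $M_X\in\cT$. If $X\to Y$ is $1$-truncated, then so is every fibration that occurs in the argument, and $M_X\in\cT_1$.
\end{proof}

\begin{thm}\label{fibrations}
Let $X\to Y$ be a finite fibration with $Y$ Noetherian and bounded. Then $\E^*(X)$ is a finite $\E^*$-module, and
\[
\Phi^t:C_t\otimes_{\E^0}\E^*(X)\longrightarrow\{C_t^*(\Map(B\Lk,X))\}_k
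\]
is a pro-isomorphism.
\end{thm}
\begin{proof}
Consider the objects $M\in\cD$ for which $\E^*(M(1))$ is a finite module and $\Phi^t$ is a pro-isomorphism. They form a thick subcategory, because $\E^*$ is Noetherian and the five lemma holds for pro-abelian groups. This subcategory contains $\cT$ by Theorem \ref{known}. It contains $M_X$ by Proposition \ref{induction}.
\end{proof}

Together with Corollary \ref{finitetype}, the next result gives both theorems of the introduction.

\begin{thm}\label{main}
The following conditions on a space or pro-$p$ space $X$ of finite type are equivalent.
\begin{enumerate}
\item $H^*(X;\Z_p)$ is a finitely generated $\Z_p$-algebra and is rationally finite dimensional.
\item $X$ is Noetherian and bounded.
\item $X$ is Noetherian and $\Phi^t_k$ is an isomorphism for some $n>t\ge0$ and $k\ge1$.
\end{enumerate}
Suppose that they hold. Then for all $n>t\ge0$ the module $\E^*(X)$ is finite over $\E^*$. Whenever $p^k\ge\ord(X)$, the pro-$p$ space $\Map(B\Lk,X)$ is independent of $k$ and
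\[
\Phi^t_k:C_t\otimes_{\E^0}\E^*(X)\overset{\cong}{\longrightarrow}\prod_{\al\in[B\Lk,X]}C_t^*(X_\al).
\]
\end{thm}
\begin{proof}
Lemma \ref{integral} shows that (1) implies (2). Assume (2), and let $p^k\ge\ord(X)$. For every $f:B\Lambda_{k+1}\to X$ the group $\Lambda_{k+1}/\ker f$ has order at most $p^k$, so $\ker f$ contains $p^k\Lambda_{k+1}$. By Lemma \ref{kernel}, the map $\Map(B\Lk,X)\to\Map(B\Lambda_{k+1},X)$ is an equivalence. Theorem \ref{fibrations}, applied to the identity of $X$, now gives the final assertions, and hence (3).

Next we deduce (1) from (2). By Proposition \ref{induction}, $\Sph[X]$ lies in the thick subcategory generated by the $\Sph[BP]$. So $R=H^*(X;\Z_p)$ is rationally finite dimensional, and its torsion is killed by some $p^e$. The Bockstein spectral sequence of $X$ then collapses at its $(e+1)$st page. Its differentials are derivations, so the $p^e$th power of any class of even degree in $H^*X$ lifts to $R$. Hence $H^*X$ is finite over a finitely generated subalgebra $R_0\subseteq R$. The same is true of the submodule $R/p$, and therefore of $R$.

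Finally, assume (3) and suppose that $X$ is unbounded. The maps $\gamma_j$ of Lemma \ref{circle} give a ring map
\[
\E^0(X)\longrightarrow\lim_j\E^0(B\Z/p^j)=\E^0[\![x]\!].
\]
Let $\al$ be the composite of $\gamma_1$ with a surjection $\Lk\to\Z/p$, and let $\al_0$ be its composite with the zero homomorphism. These lie in different components of $\Map(B\Lk,X)$. Since $\Phi^t_k$ is an isomorphism of rings, there is an idempotent in $C_t\otimes_{\E^0}\E^0(X)$ whose character is $1$ at the point $\al$ and $0$ at the point $\al_0$.

Let $\epsilon$ be its image in $C_t\otimes_{\E^0}\E^0[\![x]\!]$. Both character values are images of $\epsilon$, and the value at $\al_0$ is obtained by setting $x=0$. So $\epsilon$ is a non-zero idempotent with zero constant term. Because $\E^0$ is Noetherian, $C_t\otimes_{\E^0}\E^0[\![x]\!]$ injects into $C_t[\![x]\!]$. A power series ring has no such idempotent. This contradiction proves (2).
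\end{proof}

In the two corollaries we take $t=0$, so that $\Lk=(\Z/p^k)^n$. We write $\chi(X_\al)$ for the Euler characteristic of $\Q\otimes H^*(X_\al;\Z_p)$.

\begin{cor}
Let $X$ satisfy the conditions of Theorem \ref{main}, let $d$ be the Krull dimension of $H^*X$, and let $p^k\ge\ord(X)$. Then $K(n)^*(X)$ is finite dimensional, and
\[
\chi_{K(n)}(X)=\sum_{\al\in[B\Lk,X]}\chi(X_\al),\qquad
\dim_{K(n)^*}K(n)^*(X)\ge\frac{p^{nd}}{|GL_d(\F)|}.
\]
\end{cor}
\begin{proof}
The ring $\E^0$ is regular and local, and $\E^*(X)$ is a finite module. So $\E^X$ is a finite cell $\E$-module, and the cells of a minimal cell structure correspond to a basis of $K(n)^*(X)$. The alternating count of the cells is the alternating sum of the ranks of $\E^0(X)$ and $\E^1(X)$. Theorem \ref{main} computes these ranks and gives the formula.

The number of cells is at least the rank of $\E^0(X)$, which is at least $|[B\Lk,X]|$. By (L4) there is a monic map $g:BV\to X$ with $V$ of rank $d$. There are $p^{nd}$ homomorphisms $\rho:\Lk\to V$. The class of $g\circ B\rho$ determines $\ker\rho$, and at most $|GL_d(\F)|$ homomorphisms have a given kernel.
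\end{proof}

\begin{cor}
Let $X\to X'$ be a $K(n)$-equivalence between spaces satisfying the conditions of Theorem \ref{main}. For large $k$ it induces a bijection $[B\Lk,X]\cong[B\Lk,X']$ and an isomorphism on $\Q\otimes H^*(-;\Z_p)$ of corresponding centralizers. In particular, if $X$ has the $K(1)$-cohomology of a point, then $H^*(X;\F)$ is finite.
\end{cor}
\begin{proof}
A $K(n)$-equivalence induces an isomorphism on $\E^*(-)$, so the first statement follows from Theorem \ref{main}. If $X'$ is a point, it shows that every map $B\Z/p\to X$ is null. By (L4), $H^*X$ then has Krull dimension zero.
\end{proof}

\begin{remark}
Theorem \ref{main} excludes spaces such as $BU(m)$, and it shows that the character map is never an isomorphism for them. For unbounded spaces one can only ask for an isomorphism after completing at each class $\al$. We do not prove a statement of that kind here.
\end{remark}

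\end{document}
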